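\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Nd}{\mathbb{N}^d}
\newcommand{\Hs}{\mathcal{H}}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\begin{document}
\title[Maximal gaps are Frobenius allowable]{A short proof that maximal gaps are Frobenius allowable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gaps of a generalised numerical semigroup (GNS) are the finitely many points of $\Nd$ that it omits. A gap is Frobenius allowable if some relaxed monomial order places it above all the other gaps. Singhal and Lin showed that this happens exactly when the gap is maximal in the componentwise order. We prove their theorem in a few lines, by putting a single bit in front of the lexicographic order. We also give a shorter proof, with a stronger conclusion, of their estimate in high dimension for the number of Frobenius GNS with a prescribed Frobenius gap.
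\end{abstract}

\maketitle

\section{Introduction}

Let $\N=\{0,1,2,\dots\}$. A submonoid $S$ of $\Nd$ is a \emph{generalised numerical semigroup} (GNS) when its set of \emph{gaps} $\Hs(S)=\Nd\setminus S$ is finite. For $d=1$ these are the numerical semigroups, whose largest gap is the Frobenius number; see \cite{RG} for background.

Write $x^{(1)},\dots,x^{(d)}$ for the coordinates of $x\in\Nd$, and write $x\leq y$ when $y-x\in\Nd$. By a \emph{maximal gap} we mean a maximal element of $\Hs(S)$ for this partial order. When $d\geq2$ there can be several. To single out one of them, Failla, Peterson and Utano \cite{FPU} use the following kind of order.

\begin{definition}\label{rmo}
A relaxed monomial order is a total order $\prec$ on $\Nd$ such that, for all $u,v,w\in\Nd$:\\
i) $v\prec w$ implies $v\prec w+u$;\\
ii) $u\neq0$ implies $0\prec u$.
\end{definition}

The largest gap for such an order is the \emph{Frobenius gap} $F_\prec(S)$. Following Cisto, Failla, Peterson and Utano \cite{CFPU}, we say that a gap is \emph{Frobenius allowable} if it equals $F_\prec(S)$ for at least one relaxed monomial order. They show that such gaps are maximal, and they obtain the converse when $S$ has at most two maximal gaps \cite[Propositions 4.4, 4.5 and 4.13]{CFPU}. The general case is the main theorem of Singhal and Lin \cite[Theorem 2.1]{SL}, and our purpose is to give it a simpler proof.

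\begin{customthm}{\ref{main}}
A gap of a GNS $S\subseteq\Nd$ is Frobenius allowable if and only if it is a maximal gap.
\end{customthm}

Given a maximal gap $h$, Singhal and Lin set aside the coordinates in which $h$ vanishes, rank the points of $\Nd$ by
$$\phi(x)=\min_{i\,:\,h^{(i)}\neq0}\frac{x^{(i)}}{h^{(i)}},$$
and break ties lexicographically. The case $h=(1,\dots,1)$ of this order occurs in \cite[Example 4.2]{CFPU}. They then estimate $\phi$ on the gaps and give a separate argument for each axiom, with a case distinction for ii). This is the only proof we know of. Bhardwaj and Cisto \cite[Theorem 4.1 and Corollary 4.2]{BC} extend the theorem to $\mathcal C$-semigroups, and refer to \cite{SL} for the construction.

We keep the lexicographic tie-break, but in place of $\phi(x)$ we record only whether $h\leq x$. Then the maximality of $h$ says directly that $h$ is the largest gap. No ratios or estimates are needed, vanishing coordinates play no role, and a single inequality gives both axioms. Moving an upward closed set to the top of a total order is a standard device in the theory of linear extensions, a subject that goes back to Szpilrajn \cite{Sz}. Our observation is that this device is all the theorem requires. No result from that theory is used.

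The paper \cite{SL} also contains a counting theorem. A GNS with exactly one maximal gap is a \emph{Frobenius GNS}. For $F\in\Nd\setminus\{0\}$, let $N(F)$ count the GNS whose only maximal gap is $F$, and put
$$\|F\|=\prod_{i=1}^d(F^{(i)}+1),\qquad \|F-1\|=\prod_{i=1}^dF^{(i)}.$$
Backelin \cite{Backelin} showed that $N(F)$ has order $2^{F/2}$ when $d=1$. For fixed small $\epsilon>0$ and all large $d$, Singhal and Lin \cite[Theorem 6.2]{SL} place $N(F)$ between $(\sqrt3-\epsilon)^{\|F-1\|}$ and $\sqrt3^{\|F\|}$. We recover this in Corollary \ref{large d} from the following estimate, which has $\|F\|$ on both sides.

\begin{customthm}{\ref{count}}
If $F\in\Nd$ has exactly $k\geq1$ nonzero coordinates, then
$$\sqrt3^{\,(1-10/k)\|F\|}\leq N(F)\leq\sqrt3^{\,\|F\|}.$$
\end{customthm}

The two proofs are self-contained and independent of each other. We do not revisit the results of \cite{SL} on the type or on quasi-irreducible GNS; for a short treatment of the latter, see \cite[Section 4]{BC}.

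\section{Frobenius Allowable Gaps}

This section contains the proof of the main theorem. The easy direction, which comes last, is the argument of \cite[Proposition 4.4]{CFPU}.

\begin{theorem}\label{main}
A gap of a GNS $S\subseteq\Nd$ is Frobenius allowable if and only if it is a maximal gap.
\end{theorem}
\begin{proof}
Let $h$ be a maximal gap. Put $\chi(x)=1$ if $h\leq x$, and $\chi(x)=0$ otherwise. Define a total order $\prec$ on $\Nd$ by comparing the tuples
$$\bigl(\chi(x),x^{(1)},\dots,x^{(d)}\bigr)$$
lexicographically. Passing from $w$ to $w+u$ decreases no entry of the tuple, so $w\preccurlyeq w+u$ for all $u,w\in\Nd$. This gives i) by transitivity, and ii) by taking $w=0$. Since $h$ is the only gap with $\chi=1$, we have $h=F_\prec(S)$.

Conversely, let $h=F_\prec(S)$ for some relaxed monomial order. If $h+u$ were a gap with $u\in\Nd\setminus\{0\}$, then $h+u\prec h$, and i) would give the absurdity $h+u\prec h+u$.
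\end{proof}

The proof applies unchanged with any subset of $\Nd$ in place of $\Hs(S)$, so it also covers the extension to $\mathcal C$-semigroups in \cite{BC}. Moreover, to check the axioms we used only that $x\leq y$ implies $\chi(x)\leq\chi(y)$. By letting $\chi$ take more values, we can prescribe the position of every gap.

\begin{proposition}
List the gaps of a GNS as $h_1,\dots,h_g$, in any way for which $h_i\leq h_j$ implies $i\leq j$. Then $h_1\prec\dots\prec h_g$ for some relaxed monomial order.
\end{proposition}
\begin{proof}
In the construction above, let $\chi(x)$ be the largest $i$ with $h_i\leq x$, or $0$ if there is none. This function is nondecreasing, and $\chi(h_j)=j$.
\end{proof}

\section{Bounds for the number of Frobenius GNSs}

We turn to the estimate for $N(F)$. The upper bound, and the idea of making three choices for each pair $\{x,F-x\}$, are taken from \cite[Theorem 5.1 and Lemma 6.1]{SL}. The simplification is in the lower bound. There, \cite{SL} works with $2^d$ smaller boxes, studies sums of two, three and four points taken from them, and applies Hoeffding's inequality. We use the middle third of one linear function, sums of two points, and Chebyshev's inequality. The middle third is familiar from the work of Erd\H{o}s on sum-free sets \cite{Erdos}, and Li \cite{Li} uses a related notion of depth to count GNS by genus.

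\begin{theorem}\label{count}
If $F\in\Nd$ has exactly $k\geq1$ nonzero coordinates, then
$$\sqrt3^{\,(1-10/k)\|F\|}\leq N(F)\leq\sqrt3^{\,\|F\|}.$$
\end{theorem}
\begin{proof}
Let $B=\{x\in\Nd\mid x\leq F\}$. Then $|B|=\|F\|$, and $N(F)$ counts the GNS $S$ with $F\in\Hs(S)\subseteq B$. Call $X\subseteq B$ \emph{good} if $F\notin X+X$. A set $A\subseteq B$ that is stable under $x\mapsto F-x$ consists of $\lfloor|A|/2\rfloor$ pairs $\{x,F-x\}$ and possibly the point $F/2$. It therefore has exactly $3^{\lfloor|A|/2\rfloor}$ good subsets. Each $S$ counted by $N(F)$ is determined by the good set $S\cap B$, and the upper bound follows.

For the lower bound, put
$$\ell(x)=\frac1k\sum_{i\,:\,F^{(i)}\neq0}\frac{x^{(i)}}{F^{(i)}},\qquad
A=\left\{x\in B\mid \tfrac13<\ell(x)<\tfrac23\right\}.$$
As $\ell$ is linear and $\ell(F)=1$, the set $A$ is stable under $x\mapsto F-x$. For good $X\subseteq A$, let
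$$S(X)=\{0\}\cup X\cup\left\{x\in B\setminus\{F\}\mid\ell(x)>\tfrac23\right\}\cup(\Nd\setminus B).$$
To see that $S(X)$ is closed under addition, it is enough to consider nonzero $x,y\in S(X)$ with $x+y\in B$. Then $x,y\in B$, so $\ell(x),\ell(y)>\frac13$ and $\ell(x+y)>\frac23$. If $x+y=F$, then $\ell(x),\ell(y)<\frac23$, so $x,y\in X$, which is impossible since $X$ is good. Hence $x+y\in S(X)$. Since $F\in\Hs(S(X))\subseteq B$ and $S(X)\cap A=X$, we obtain
$$N(F)\geq3^{\lfloor|A|/2\rfloor}\geq\sqrt3^{\,|A|-1}.$$

Finally, choose $x\in B$ uniformly at random. The $k$ ratios $x^{(i)}/F^{(i)}$ are independent, lie in $[0,1]$ and have mean $\frac12$. So $\ell(x)$ has mean $\frac12$ and variance at most $\frac1{4k}$, and Chebyshev's inequality gives
$$\Pr(x\notin A)=\Pr\left(|\ell(x)-\tfrac12|\geq\tfrac16\right)\leq\frac9k.$$
As $\|F\|\geq2^k\geq k$, it follows that
\[|A|-1\geq\left(1-\tfrac9k\right)\|F\|-1\geq\left(1-\tfrac{10}k\right)\|F\|.\qedhere\]
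\end{proof}

We can now deduce \cite[Theorem 6.2]{SL}, in which the conditions $\epsilon<\sqrt3$ and $F\neq0$ are implicit.

\begin{corollary}\label{large d}
Let $0<\epsilon<\sqrt3$. There is an $M$, depending only on $\epsilon$, for which
$$(\sqrt3-\epsilon)^{\|F-1\|}\leq N(F)\leq\sqrt3^{\,\|F\|}$$
whenever $d>M$ and $F\in\Nd\setminus\{0\}$.
\end{corollary}
\begin{proof}
Only the lower bound needs an argument. Take $M\geq10$ with $\sqrt3^{\,1-10/M}\geq\sqrt3-\epsilon$. If $F$ has a zero coordinate, then $\|F-1\|=0$, and the bound holds because $N(F)$ is a positive integer by Theorem \ref{count}. Otherwise $k=d>M$, and that theorem gives
\[N(F)\geq\sqrt3^{\,(1-10/M)\|F-1\|}\geq(\sqrt3-\epsilon)^{\|F-1\|}.\qedhere\]
\end{proof}

\section{Further Questions}

Theorem \ref{count} does not determine the growth rate of $N(F)$ in a fixed dimension. For $d=2$, Conjecture 7.1 in the arXiv version of \cite{SL} predicts growth like $(3^{1/4})^{\|F\|}$. Cutting the box along a line shows that this is too small. Let $F=(n,n)$ with $n\geq1$, and let $X$ be any set of points of $B\setminus\{F\}$ with $x^{(1)}+x^{(2)}>n$. A sum of two such points lies outside $B$, so $\{0\}\cup X\cup(\N^2\setminus B)$ is a GNS counted by $N(F)$. Hence $N(F)\geq2^{n(n+1)/2-1}$, and
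$$\liminf_{n\to\infty}N(F)^{1/\|F\|}\geq\sqrt2>3^{1/4}.$$
For fixed $d\geq2$ and $F=(n,\dots,n)$, does $N(F)^{1/\|F\|}$ converge as $n\to\infty$, and if so, what is the limit?

\begin{thebibliography}{9}

\bibitem{Backelin}
J. Backelin. (1990).
On the number of semigroups of natural numbers.
\emph{Mathematica Scandinavica} 66, 197--215.

\bibitem{BC}
O. P. Bhardwaj, C. Cisto. (2024).
On unboundedness of some invariants of $\mathcal C$-semigroups.
arXiv:2407.11584.

\bibitem{CFPU}
C. Cisto, G. Failla, C. Peterson, R. Utano. (2019).
Irreducible generalized numerical semigroups and uniqueness of the Frobenius element.
\emph{Semigroup Forum} 99, 481--495.

\bibitem{Erdos}
P. Erd\H{o}s. (1965).
Extremal problems in number theory.
\emph{Proceedings of Symposia in Pure Mathematics} 8, 181--189.

\bibitem{FPU}
G. Failla, C. Peterson, R. Utano. (2016).
Algorithms and basic asymptotics for generalized numerical semigroups in $\Nd$.
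\emph{Semigroup Forum} 92, 460--473.

\bibitem{Li}
S. Li.
On the number of generalized numerical semigroups.
arXiv:2212.13740.

\bibitem{RG}
J. C. Rosales, P. A. Garc\'ia-S\'anchez. (2009).
\emph{Numerical Semigroups}.
Developments in Mathematics 20, Springer.

\bibitem{SL}
D. Singhal, Y. Lin. (2022).
Frobenius allowable gaps of generalized numerical semigroups.
\emph{Electronic Journal of Combinatorics} 29(4), P4.12.
Our references are to the text and numbering of arXiv:2103.15983.

\bibitem{Sz}
E. Szpilrajn. (1930).
Sur l'extension de l'ordre partiel.
\emph{Fundamenta Mathematicae} 16, 386--389.

\end{thebibliography}
\end{document}
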